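\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\claim}[1]{\medskip\noindent(#1)\ }

\title{Perfect divisibility and $2K_2$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is perfectly divisible if each of its nonnull induced subgraphs can be split into a perfect graph and a graph with smaller clique number. Ho\`ang conjectured that every $P_5$-free graph has this property. We disprove the conjecture, even for $2K_2$-free graphs. More strongly, for every graph $Y$ of girth at least five we construct a $2K_2$-free graph in which every set meeting all the maximum cliques contains an induced copy of the complement of $Y$. With a recent theorem on fork-free graphs, this completes the classification for one forbidden induced subgraph: all $J$-free graphs are perfectly divisible if and only if $J$ is an induced subgraph of the fork or of $P_4+K_1$.
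\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges. We write $G^c$ for the complement of a graph $G$, and $G[X]$ for the subgraph induced on $X\subseteq V(G)$. A graph {\em contains} $J$ if one of its induced subgraphs is isomorphic to $J$, and it is {\em $J$-free} otherwise. The path, cycle and complete graph with $k$ vertices are $P_k$, $C_k$ and $K_k$. Disjoint union is denoted by $+$, and $2K_2=K_2+K_2=C_4^c$. The {\em fork} is the tree obtained from $K_{1,3}$ by subdividing one edge once, and the {\em bull} is obtained from $P_4$ by adding a vertex adjacent to just its two middle vertices. A {\em hole} is an induced cycle of length at least four. A graph has {\em girth at least $g$} if it has no cycle of length less than $g$. The chromatic number, clique number and stability number are $\chi$, $\omega$ and $\alpha$, and $G$ is {\em perfect} if $\chi=\omega$ in each of its induced subgraphs.

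Call $A\subseteq V(G)$ a {\em divider} of $G$ if it meets every maximum clique, that is, if $\omega(G\setminus A)<\omega(G)$. Following Ho\`ang \cite{H18}, $G$ is {\em perfectly divisible} if every nonnull induced subgraph of $G$ has a divider that induces a perfect graph. Chudnovsky and Sivaraman \cite{CS} proved that $(P_5,\text{bull})$-free graphs are perfectly divisible. Ho\`ang \cite{H26} conjectured that the bull need not be excluded, so that every $P_5$-free graph is perfectly divisible (see also \cite{CMWY}). This is known for several subclasses, such as $(P_5,C_5,K_{2,3})$-free graphs \cite{DXX}, but it has remained open even for $2K_2$-free graphs \cite{Sch}. Recently Liu, Sun, Wang, Wu and Zeng \cite{LSWWZ} showed that fork-free graphs are perfectly divisible, while Chen, Lan and Zhong \cite{CLZ} showed that graphs with $\alpha\le 3$ need not be.

We prove that $2K_2$-free graphs, and therefore $P_5$-free graphs, need not be perfectly divisible. In fact, for every graph $Y$ of girth at least five, there is a $2K_2$-free graph all of whose dividers contain $Y^c$ (Theorem~\ref{main}). Consequently the conjecture stays false if the divider is allowed to be the union of any fixed number of perfect graphs. We deduce exactly which graphs $J$ have the property that all $J$-free graphs are perfectly divisible (Theorem~\ref{class}).

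The usual way to refute perfect divisibility is through the chromatic number. Let us say that a graph is {\em $k$-perfect} if $\chi\le k\omega$ in each of its induced subgraphs. Every graph whose vertex set is the union of $k$ sets inducing perfect graphs is $k$-perfect. The case $k=1$ of the following is in \cite{CS}.

\begin{lemma}\label{quad}
If every nonnull induced subgraph of $G$ has a divider that induces a $k$-perfect graph, then $\chi(G)\le k\binom{\omega(G)+1}{2}$.
\end{lemma}

\begin{proof}
Let $\omega=\omega(G)\ge1$, and let $A$ be such a divider of $G$. We can colour $G[A]$ with $k\omega$ colours and, by induction on $\omega$, we can colour $G\setminus A$ with $k\binom{\omega}{2}$ further colours.
\end{proof}

The examples of \cite{CLZ} violate this bound. That route is closed to us, because Wagon \cite{Wag} proved that $2K_2$-free graphs satisfy $\chi\le\binom{\omega+1}{2}$. (For $P_5$-free graphs a polynomial bound is due to Nguyen \cite{Ng}.) Instead we have to control the maximum cliques exactly.

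We work in the complement, and need a little more notation. A {\em hitting set} of a graph is a set of vertices that meets every maximum stable set. Thus the hitting sets of $G^c$ are the dividers of $G$, and our task is to find a $C_4$-free graph all of whose hitting sets contain $Y$. For two vertices of a graph, $a\simeq b$ means that $a$ and $b$ are equal or adjacent. The set of neighbours of $v$ in $G$ is $N_G(v)$.

If each vertex of a graph is replaced by a large clique, then a hitting set must include some of these cliques entirely. We will add a few edges between the cliques, so that the included cliques always span a copy of $Y$. The difficulty is that two added edges running side by side create a $C_4$. In Section~2 we find a graph with a family of pairs of vertices, no two of them side by side, such that every hitting set includes many of the pairs. In Section~3 we get rid of the short cycles of this graph, and in Section~4 we add the edges. Section~5 contains the classification.

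\section{Labelled pairs in hitting sets}

Let $L$ be a finite set with $|L|\ge2$. An {\em $L$-labelling} of a graph $F$ is a function $\lambda$ defined on some of the ordered pairs of distinct vertices of $F$, called the {\em labelled} pairs. Its values are ordered pairs of distinct members of $L$, and it satisfies the following:
\begin{itemize}
\item[(L1)] if $\lambda(a,b)=(u,v)$, then $(b,a)$ is labelled and $\lambda(b,a)=(v,u)$;
\item[(L2)] if $(a,b)$ and $(a',b')$ are labelled, $a\simeq a'$ and $b\simeq b'$, then $a=a'$ and $b=b'$.
\end{itemize}
A {\em $q$-pattern} in $Z\subseteq V(F)$ is a family $(W_u:u\in L)$ of disjoint subsets of $Z$, each of size $q$, such that $\lambda(a,b)=(u,v)$ whenever $u\ne v$, $a\in W_u$ and $b\in W_v$.

The graph in the next theorem is a random variant of the shift graph, which Alon \cite{Alon} used to show that hitting sets may have to be large.

\begin{theorem}\label{pattern}
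Fix $L$ and an integer $q\ge1$. For every sufficiently large integer $\ell$ there is a graph $F$ with an $L$-labelling such that the following holds. Every hitting set of $F$ has a subset $M$ of size $8\ell^4$ such that every $\ell$-element subset of $M$ has a $q$-pattern.
\end{theorem}

\begin{proof}
Put $s=|L|$, $m=8\ell^4$ and $n=8m^2$. There are $2n$ {\em nodes} $i^+,i^-$ ($1\le i\le n$), and $i$ is the {\em index} of $i^+$ and of $i^-$. For each pair of indices $i<j$ we make three uniformly random choices, all the choices being independent:
\begin{itemize}
\item one of the two orientations of the cycle $i^+-j^+-i^--j^--i^+$ as a directed cycle;
\item a colour $c(i,j)=c(j,i)$, which is red, green or blue;
\item an ordered pair $\kappa(i,j)=(u,v)$ of distinct members of $L$, and then we set $\kappa(j,i)=(v,u)$.
\end{itemize}
For nodes $x,y$ with different indices, $c(x,y)$ and $\kappa(x,y)$ denote the values on their indices.

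Let $D$ be the union of the directed cycles. We write $xy$ for an arc with tail $x$ and head $y$. Two nodes with different indices are joined by exactly one arc of $D$, and at every node the indegree equals the outdegree. Let $F$ be the graph whose vertices are the arcs of $D$, two being adjacent if the head of one is the tail of the other.

Let $a=xy$ and $b=zw$ be arcs. We declare $(a,b)$ to be labelled, with $\lambda(a,b)=\kappa(y,w)$, if $y$ and $w$ have different indices, $c(y,w)$ is red, and one of the following holds:
\begin{itemize}
\item[(I)] $x=z$; or
\item[(II)] $x,y,z,w$ have four different indices, $c(x,z)$ is green, $c(x,w)$ and $c(z,y)$ are blue, and $xw$ and $zy$ are arcs.
\end{itemize}
Observe that $xw$ and $zy$ are arcs in case (I) as well.

\claim{1} {\em $\lambda$ is an $L$-labelling of $F$.}

\medskip
Condition (L1) is clear. Suppose that (L2) fails for $a=xy$, $b=zw$, $a'=x'y'$ and $b'=z'w'$. By symmetry we may assume that $a\neq a'$ and $y=x'$. Since $b\simeq b'$, we have $w=z'$, or $z=w'$, or $b=b'$.

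If $w=z'$, then $x'\ne z'$ and $c(x',z')=c(y,w)$ is red, so $(a',b')$ satisfies neither (I) nor (II). If $z=w'$, then $zy$ and $x'w'=yz$ are both arcs, which is impossible. Finally, if $b=b'$, then $c(x',w')=c(y,w)$ is red, so $(a',b')$ satisfies (I). But then $y=x'=z'=z$, although $zy$ is an arc. Hence (1) holds.

\medskip
Let $Z$ be a set of ordered pairs of nodes, not necessarily arcs of $D$, such that the two nodes in each pair have different indices. We call $Z$ a {\em fan} if its members have the same first node and their second nodes have distinct indices. We call $Z$ a {\em matching} if its members involve $2|Z|$ distinct indices.

\claim{2} {\em Every hitting set $X$ of $F$ includes a fan or a matching of size $m$.}

\medskip
For a set $S$ of nodes, let $\delta(S)$ be the set of arcs with tail in $S$ and head outside $S$. This is a stable set of $F$, and every stable set of $F$ is included in one of this form (let $S$ be its set of tails). Since as many arcs enter $S$ as leave it,
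\[
|\delta(S)|\le \tfrac12|S|(2n-|S|)\le \tfrac12 n^2 .
\]
Equality holds if $S$ consists of all the nodes with index in a set $I$ of size $n/2$. So for every such $I$, some arc in $X$ has tail index in $I$ and head index outside $I$.

Suppose that (2) fails. Let $C$ be the set of indices involved in a maximal matching in $X$. Then $|C|<2m$, and every arc in $X$ has an end with index in $C$. Let $C'$ consist of $C$ together with the head indices of the arcs in $X$ that have tail index in $C$. There is no fan of size $m$ in $X$, and so
\[
|C'|\le |C|\bigl(1+2(m-1)\bigr)\le 4m^2=n/2 .
\]
Choose $I\supseteq C'$ of size $n/2$, and an arc in $X$ with tail index in $I$ and head index outside $I$. Its head index is not in $C$, so its tail index is in $C$. Therefore its head index is in $C'\subseteq I$, a contradiction. Hence (2) holds.

\claim{3} {\em If $\ell$ is large, then with positive probability every fan and every matching that consists of $\ell$ arcs of $D$ has a $q$-pattern.}

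\medskip
Fix a fan or matching $Z$ of size $\ell$ before the random choices are made. For distinct $a=xy$ and $b=zw$ in $Z$, and distinct $u,v\in L$, let $E(a,b,u,v)$ be the event that $c(y,w)$ is red, $\kappa(y,w)=(u,v)$, and (I) or (II) holds. Here we do not ask that $a$ and $b$ be arcs.

If $Z$ is a fan, this event depends only on the choices made for the indices of $y$ and $w$. If $Z$ is a matching, it depends only on the choices made for the four pairs that consist of an index from $a$ and an index from $b$. In both cases its probability is at least $3^{-4}2^{-2}s^{-2}$, and different sets $\{a,b\}$ use disjoint sets of choices.

Let $t=sq$, and take a maximal family $Z_1,\ldots,Z_r$ of $t$-element subsets of $Z$, pairwise sharing at most one element. Maximality gives $r\binom t2\binom{\ell-2}{t-2}\ge\binom{\ell}{t}$, and so $r\ge \ell^2/t^4$. Fix a partition of each $Z_i$ into sets $W_u$ ($u\in L$) of size $q$. Call $Z_i$ {\em good} if $E(a,b,u,v)$ occurs whenever $u\ne v$, $a\in W_u$ and $b\in W_v$. The sets $Z_i$ are good independently, each with probability at least $\theta=(324s^2)^{-t^2}$. If $Z$ consists of arcs and some $Z_i$ is good, then $Z$ has a $q$-pattern.

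There are at most $(2n)^{2\ell}$ choices of $Z$. So the probability that one of them consists of arcs and has no $q$-pattern is at most
\[
(2n)^{2\ell}\exp(-\theta\ell^2/t^4).
\]
This tends to zero as $\ell$ grows, since $n=512\ell^8$. Hence (3) holds.

\medskip
Fix an outcome as in (3). Subsets of fans are fans, and subsets of matchings are matchings. So the set given by (2) can be taken as $M$.
\end{proof}

\section{Removing the short cycles}

The next lemma uses the standard random construction of a graph of large girth that maps onto a given graph (see Erd\H{o}s \cite{Erd} and Ne\v{s}et\v{r}il and Zhu \cite{NZ}). We include the proof because we need the exact value of the stability number.

\begin{lemma}\label{lift}
For every nonnull graph $F$ there exist a graph $Q$ of girth at least ten and a map $\pi:V(Q)\to V(F)$ such that
\begin{itemize}
\item $\pi$ sends adjacent vertices to adjacent (and so distinct) vertices; and
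\item $\pi^{-1}(S)$ is a maximum stable set of $Q$ for every maximum stable set $S$ of $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f=|V(F)|$, let $n$ be large, and let $p=n^{-19/20}$. Take disjoint sets $V_a$ ($a\in V(F)$) of size $n$, and let $\pi$ send $V_a$ to $a$. For each edge $ab$ of $F$, join each vertex of $V_a$ to each vertex of $V_b$ independently with probability $p$.

\claim{1} {\em With probability tending to one, for all adjacent $a,b\in V(F)$, every $P\subseteq V_a$ has at least $\min\{(f+1)|P|,\ n-n/(2f)\}$ neighbours in $V_b$.}

\medskip
If this fails for a set $P$ of size $j\ge1$, then there is $R\subseteq V_b$ with $|R|<(f+1)j$ and $|V_b\setminus R|>n/(2f)$, such that there is no edge between $P$ and $V_b\setminus R$. The probability of this is at most
\[
f^2\sum_{j\ge1}\Bigl((n+1)^{f+2}e^{-pn/(2f)}\Bigr)^j=o(1).
\]
Hence (1) holds.

\claim{2} {\em With probability tending to one, there are at most $n/(2f)$ cycles of length at most nine, and they are pairwise vertex-disjoint.}

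\medskip
The expected number of these cycles is $O(n^{9/20})$. If two of them meet, their union has $v\le17$ vertices and more than $v$ edges. The expected number of such subgraphs is $O(\sum_{v\le 17}n^vp^{v+1})=o(1)$. Hence (2) holds.

\medskip
Fix an outcome satisfying (1) and (2), and obtain $Q$ by deleting one edge from each cycle of length at most nine. The deleted edges are pairwise disjoint, and there are at most $n/(2f)$ of them. So for adjacent $a,b$, every $P\subseteq V_a$ has at least $\min\{f|P|,\ n-n/f\}$ neighbours in $V_b$ in the graph $Q$. It remains to show that $\alpha(Q)\le n\alpha(F)$.

Let $I$ be a stable set of $Q$, put $i_a=|I\cap V_a|$, and let $S=\{b\in V(F): i_b>n/f\}$. If $b\in S$ and $a$ is adjacent to $b$, then $I\cap V_a$ has at most $n-i_b<n-n/f$ neighbours in $V_b$, and therefore
\[
i_a\le (n-i_b)/f .
\]
In particular $a\notin S$, so $S$ is stable. If $|S|<\alpha(F)$, then $|I|\le n|S|+f\cdot n/f\le n\alpha(F)$. Otherwise $S$ is a maximum stable set, so each of the fewer than $f$ vertices outside $S$ has a neighbour in $S$. The displayed inequality then gives
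\[
|I|\le\sum_{b\in S}i_b+\sum_{b\in S}(n-i_b)=n\alpha(F). \qedhere
\]
\end{proof}

Say that a set of vertices of a graph is {\em tidy} if either its members are pairwise at distance at least four, or some vertex is adjacent to all of them. Subsets of tidy sets are tidy, and in a triangle-free graph tidy sets are stable.

\begin{lemma}\label{tidy}
Let $\ell\ge2$, and let $Q$ have girth at least ten. Every set $Z$ of $8\ell^4$ vertices of $Q$ has a tidy subset of size $\ell$.
\end{lemma}

\begin{proof}
Take a maximal subset of $Z$ whose members are pairwise at distance at least four. We may assume that it has fewer than $\ell$ members. Then one of them, say $z$, is within distance three of more than $8\ell^3$ members of $Z$. In a breadth-first tree rooted at $z$, keep only the paths from $z$ to these members of $Z$. We obtain a rooted tree of depth at most three, with more than $(2\ell)^3$ vertices, whose leaves are in $Z$. Some vertex $w$ of this tree has at least $2\ell$ children.

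For each child of $w$, choose a member of $Z$ that is either this child or one of its descendants. If $\ell$ of the chosen vertices are children of $w$, we are done. Otherwise $\ell$ of them lie two or three levels below $w$. Any two of these are joined by a path of length four, five or six. Since $Q$ has no cycle of length at most nine, they are not joined by a path of length at most three.
\end{proof}

Combining these lemmas with Theorem~\ref{pattern} gives the graph that we need.

\begin{theorem}\label{base}
For every finite set $L$ with $|L|\ge2$ and every $q\ge1$, there is a graph $Q$ of girth at least ten, with an $L$-labelling, such that every hitting set of $Q$ has a $q$-pattern whose union is tidy.
\end{theorem}

\begin{proof}
Let $\ell\ge2$, $F$ and its labelling $\lambda_F$ be as in Theorem~\ref{pattern}, and let $Q,\pi$ be as in Lemma~\ref{lift}. Define $\lambda(x,y)=\lambda_F(\pi(x),\pi(y))$ whenever the right side is defined. Then (L1) holds. Suppose that $(x,y)$ and $(x',y')$ are labelled, with $x\simeq x'$ and $y\simeq y'$. By (L2) in $F$, we have $\pi(x)=\pi(x')$ and $\pi(y)=\pi(y')$. Adjacent vertices have distinct images, so $x=x'$ and $y=y'$. Thus $\lambda$ is an $L$-labelling.

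Let $X$ be a hitting set of $Q$. By Lemma~\ref{lift}, $\pi(X)$ is a hitting set of $F$. Let $M\subseteq\pi(X)$ be as in Theorem~\ref{pattern}, and choose $Z\subseteq X$ that $\pi$ maps bijectively onto $M$. By Lemma~\ref{tidy}, $Z$ has a tidy subset $Z'$ of size $\ell$. There is a $q$-pattern in $\pi(Z')$, and the corresponding subsets of $Z'$ form a $q$-pattern in $Q$.
\end{proof}

\section{$2K_2$-free graphs need not be perfectly divisible}

We use two known results.

\begin{theorem}\label{haxell}
(Haxell \cite{Hax}) Let $d\ge1$. If a graph has maximum degree at most $d$, and its vertex set is partitioned into classes of size at least $2d$, then some stable set meets every class.
\end{theorem}

\begin{theorem}\label{erdos}
(Erd\H{o}s \cite{Erd}) For every $g$ and every $\varepsilon>0$, there is a graph $Y$ of girth at least $g$ with $\alpha(Y)<\varepsilon|V(Y)|$.
\end{theorem}

Here is our main result.

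\begin{theorem}\label{main}
For every graph $Y$ of girth at least five, there is a nonnull $2K_2$-free graph $G$ such that $G[A]$ contains $Y^c$ for every divider $A$ of $G$.
\end{theorem}

\begin{proof}
We may assume that $Y$ is nonnull and, by adding pendant vertices, that it has no isolated vertex. Let $s=|V(Y)|$. Apply Theorem~\ref{base} with $L=V(Y)$ and $q=2s^4$, obtaining $Q$ and $\lambda$. We will construct a $C_4$-free graph $H$ such that $H[X]$ contains $Y$ for every hitting set $X$ of $H$. Then $G=H^c$ is as required.

A {\em frame} is a map $\phi:V(Y)\to V(Q)$ with tidy image, such that $\lambda(\phi(u),\phi(v))=(u,v)$ for all distinct $u,v\in V(Y)$. In particular a frame is injective and its image is stable. Each vertex of $H$ will have a {\em foot}, which is a vertex of $Q$, and a {\em link set}, which is a subset of $V(Q)$. The vertices of $H$ are:
\begin{itemize}
\item for each $x\in V(Q)$, one {\em plain} vertex, with foot $x$ and empty link set;
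\item for each frame $\phi$ and each $u\in V(Y)$, a vertex $(\phi,u)$, with foot $\phi(u)$ and link set $\phi(N_Y(u))$.
\end{itemize}
Two distinct vertices $h,h'$ with feet $x,x'$ are adjacent in $H$ if either
\begin{itemize}
\item $x\simeq x'$ in $Q$ (an {\em old} edge); or
\item $x'$ is in the link set of $h$, and $x$ is in the link set of $h'$ (a {\em new} edge).
\end{itemize}
No edge is both old and new, and no new edge has a plain end.

\claim{1} {\em Suppose that $(\phi,u)$ and $(\phi',u')$ have feet $x$ and $x'$, and are joined by a new edge. Then $uu'\in E(Y)$, $\lambda(x,x')=(u,u')$, and $\phi(u')=x'$.}

\medskip
There exist $v\in N_Y(u)$ with $x'=\phi(v)$, and $v'\in N_Y(u')$ with $x=\phi'(v')$. Since $\phi$ and $\phi'$ are frames, $\lambda(x,x')$ equals both $(u,v)$ and $(v',u')$. So $v=u'$. Hence (1) holds.

\claim{2} {\em $H$ is $C_4$-free.}

\medskip
Suppose that $h_1-h_2-h_3-h_4-h_1$ is a hole, and let $x_i$ be the foot of $h_i$. If $h_i$ is not plain, write $h_i=(\phi_i,u_i)$. We read subscripts modulo four. Since $h_1h_3$ and $h_2h_4$ are not edges, $x_1\not\simeq x_3$ and $x_2\not\simeq x_4$. It follows that if $h_{i-1}h_i$ and $h_ih_{i+1}$ are both old, then $x_{i-1}-x_i-x_{i+1}$ is a path of $Q$.

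Assume first that no two consecutive edges of the hole are new. There are three cases.
\begin{itemize}
\item All four edges are old. Then $x_1,\ldots,x_4$ form a cycle of length four in $Q$, a contradiction.
\item Exactly one edge is new, say $h_4h_1$. Then $x_1$ and $x_4$ are distinct members of the tidy image of $\phi_1$, and they are joined by a walk of length three. So they have a common neighbour, and $Q$ has a closed walk of length five. This contradicts the girth of $Q$.
\item Two opposite edges are new, say $h_1h_2$ and $h_3h_4$. Then $(x_1,x_2)$ and $(x_4,x_3)$ are labelled, while $x_1\simeq x_4$ and $x_2\simeq x_3$. By (L2), $x_1=x_4$ and $x_2=x_3$. Thus $x_3$ is in the link set of $h_1$, and $x_1$ is in the link set of $h_3$. So $h_1$ is adjacent to $h_3$, a contradiction.
\end{itemize}
We may therefore assume that $h_1h_2$ and $h_2h_3$ are new. By (1), $x_i=\phi_2(u_i)$ for $i=1,2,3$, and $u_1u_2,u_2u_3\in E(Y)$. Since $x_1\ne x_3$, we have $u_1\ne u_3$ and $\lambda(x_1,x_3)=(u_1,u_3)$. Again there are three cases.
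\begin{itemize}
\item Both $h_3h_4$ and $h_4h_1$ are old. Then $x_4$ is adjacent to $x_1$ and $x_3$. The image of $\phi_2$ is tidy, so some vertex $z$ is adjacent to all of $x_1,x_2,x_3$. Since $Q$ has no cycle of length four, $z=x_4$. This contradicts $x_2\not\simeq x_4$.
\item Exactly one of these two edges is new; by symmetry it is $h_3h_4$. By (1), $u_3u_4\in E(Y)$ and $\lambda(x_4,x_3)=(u_4,u_3)$. Since $x_1\simeq x_4$, applying (L2) to $(x_1,x_3)$ and $(x_4,x_3)$ gives $x_1=x_4$. Comparing the labels, $u_1=u_4$. So $u_1,u_2,u_3$ form a triangle of $Y$, a contradiction.
\item Both are new. By (1), $u_iu_{i+1}\in E(Y)$ for all $i$. We saw that $u_1\ne u_3$, and in the same way $u_2\ne u_4$. So $Y$ has a cycle of length four, a contradiction.
\end{itemize}
Hence (2) holds.

\medskip
The plain vertices induce a copy of $Q$, and the members of a stable set of $H$ have distinct, pairwise non-adjacent feet. Therefore $\alpha(H)=\alpha(Q)$.

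Now let $X$ be a hitting set of $H$. Say that $x\in V(Q)$ is {\em spared} if there are $2s$ vertices in $V(H)\setminus X$ that have foot $x$ and pairwise disjoint link sets. Let $X_0$ be the set of vertices of $Q$ that are not spared.

\claim{3} {\em $X_0$ is a hitting set of $Q$.}

\medskip
Suppose that all members of some maximum stable set $S$ of $Q$ are spared. For each $x\in S$, let $U_x$ be a set of $2s$ vertices witnessing this. Let $H'$ be the graph with vertex set $\bigcup_{x\in S}U_x$ whose edges are the edges of $H$ that join different sets $U_x$. All of these edges are new, because $S$ is stable.

If $h\in U_x$ has a neighbour in $U_{x'}$ in the graph $H'$, then $x'$ is in the link set of $h$, and so there are at most $s$ possibilities for $x'$. For each of them, at most one member of $U_{x'}$ has $x$ in its link set. Thus $H'$ has maximum degree at most $s$. By Theorem~\ref{haxell}, we can pick one vertex from each $U_x$ so that the picked vertices are stable in $H'$, and therefore in $H$. This gives a stable set of $H$ of size $\alpha(Q)=\alpha(H)$ that is disjoint from $X$, a contradiction. Hence (3) holds.

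\claim{4} {\em For each $x\in X_0$ there is a set $C_x\subseteq V(Q)$ with $|C_x|<2s^2$, such that $X$ includes every vertex $(\phi,u)$ whose foot is $x$ and whose link set is disjoint from $C_x$.}

\medskip
Take a maximal set $U\subseteq V(H)\setminus X$ of vertices with foot $x$ and pairwise disjoint link sets, and let $C_x$ be the union of these link sets. Since $x$ is not spared, $|U|<2s$, and so $|C_x|<2s^2$. Let $(\phi,u)$ be as in the claim. Its link set is nonempty, because $Y$ has no isolated vertex, and so $(\phi,u)\notin U$. By the maximality of $U$, it belongs to $X$. Hence (4) holds.

\medskip
By (3) and the choice of $Q$, there is a $q$-pattern $(W_u:u\in V(Y))$ in $X_0$ whose union is tidy. Choose $\phi(u)\in W_u$ uniformly and independently for each $u\in V(Y)$. Every outcome $\phi$ is a frame. For distinct $u,v$, the probability that $\phi(v)\in C_{\phi(u)}$ is less than $2s^2/q=s^{-2}$. So there is an outcome for which this happens for no ordered pair $(u,v)$. By (4), all the vertices $(\phi,u)$ with $u\in V(Y)$ then belong to $X$.

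The feet of these vertices are distinct and pairwise non-adjacent, so there is no old edge among them. Moreover, $(\phi,u)$ and $(\phi,v)$ are joined by a new edge exactly when $uv\in E(Y)$. Thus $H[X]$ contains $Y$, as required.
\end{proof}

Ho\`ang's conjecture is refuted by the first of the following consequences.

\begin{corollary}\label{hoang}
There is a $2K_2$-free, and hence $P_5$-free, graph that is not perfectly divisible.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} with $Y=C_5$. Every divider of the resulting graph contains $C_5^c=C_5$, which is not perfect.
\end{proof}

\begin{corollary}\label{kperfect}
For every $k\ge1$ there is a nonnull $2K_2$-free graph in which no divider induces a $k$-perfect graph. In particular, none of its dividers is the union of $k$ sets that induce perfect graphs.
\end{corollary}

\begin{proof}
By Theorem~\ref{erdos}, there is a graph $Y$ of girth at least five with $\alpha(Y)<|V(Y)|/(2k)$. Since $Y$ is triangle-free,
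\[
\chi(Y^c)\ge|V(Y)|/2>k\alpha(Y)=k\omega(Y^c).
\]
Now apply Theorem~\ref{main} to $Y$.
\end{proof}

\section{Perfect divisibility with one forbidden induced subgraph}

Two more results from the literature are needed for the classification. The first is from a recent preprint, and is used only for its positive direction.

\begin{theorem}\label{fork}
(Liu, Sun, Wang, Wu and Zeng \cite{LSWWZ}) Every fork-free graph is perfectly divisible.
\end{theorem}

\begin{theorem}\label{ramsey}
(Mattheus and Verstraete \cite{MV}) There exists $c>0$ such that for all large $t$, some graph with at least $ct^3/\log^4t$ vertices has $\alpha\le3$ and $\omega<t$.
\end{theorem}

\begin{theorem}\label{class}
For a nonnull graph $J$, the following are equivalent:
\begin{enumerate}
\item[(a)] every $J$-free graph is perfectly divisible;
\item[(b)] there exists $k\geq 1$ such that every nonnull $J$-free graph has a divider that induces a $k$-perfect graph;
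\item[(c)] $J$ is isomorphic to an induced subgraph of the fork or of $P_4+K_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Certainly (a) implies (b). Assume (b). By Lemma~\ref{quad}, all $J$-free graphs satisfy $\chi\le k\binom{\omega+1}{2}$.

If $J$ has a cycle, then Theorem~\ref{erdos} gives triangle-free $J$-free graphs of arbitrarily large chromatic number. So $J$ is a forest. If $\alpha(J)\ge4$, then the graphs of Theorem~\ref{ramsey} are $J$-free, and they have $\omega<t$ and $\chi\ge ct^3/(3\log^4t)$, which is too large; this argument is that of \cite{CLZ}. So $\alpha(J)\le3$. If $J$ contains $2K_2$, then every $2K_2$-free graph is $J$-free, and (b) contradicts Corollary~\ref{kperfect}. So $J$ is $2K_2$-free.

Consequently at most one component of $J$ has an edge, and that component is a tree of diameter at most three with at most three leaves. It is therefore $K_2$, $P_3$, $K_{1,3}$, $P_4$ or the fork. Since $\alpha(J)\le3$, it follows that $J$ is an induced subgraph of one of
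\[
K_2+2K_1,\qquad P_3+K_1,\qquad K_{1,3},\qquad P_4+K_1,\qquad \text{the fork}.
\]
The fork contains the first three of these, and so (c) holds.

Finally, assume (c). By Theorem~\ref{fork}, it is enough to show that every nonnull $(P_4+K_1)$-free graph $G$ has a divider inducing a perfect graph. Choose $v\in V(G)$ and let $A=V(G)\setminus N_G(v)$. No maximum clique lies within $N_G(v)$, so $A$ is a divider. Since $v$ is isolated in $G[A]$, the graph $G[A]$ is $P_4$-free, and hence perfect \cite{Sei}. Thus (a) holds.
\end{proof}

Our construction is probabilistic, and the graphs it produces are very large. It also does not exclude $C_5$. So it does not decide whether $(2K_2,C_5)$-free graphs are perfectly divisible. Nor does it settle the conjecture of Ho\`ang and McDiarmid \cite{HM} that every graph with an edge and no hole of odd length has two disjoint dividers.

\end{document}
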